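# Distributed Detection: Sharp Cost Bounds and the Role of the Fundamental Matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study agents that learn an unknown state by averaging log-likelihoods over a network. Their *decentralization cost* is the cumulative Kullback–Leibler divergence between an agent's belief and a centralized belief. Existing bounds on this cost diverge when some false state becomes hard to distinguish from the truth. We show that the cost itself stays bounded, uniformly in the horizon and in the separation between states. For every agent of every strongly connected aperiodic network, we determine the worst-case expected cost up to universal constants, for learning rates below the scale of the inverse mixing time. The answer involves the fundamental matrix of the network. The upper bound extends to the untempered update. We also prove a high-probability bound that removes the quadratic and cubic terms of the best earlier result. Finally, we compute the exact order of the cost in star, cycle and grid networks, and show that in directed networks the spectral gap cannot replace the mixing time.

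## I. Introduction

In distributed detection, $n$ agents observe private signals and try to identify which of $m$ states generated them. An agent's own signals may be insufficient, so it repeatedly combines them with reports from its neighbors. Following the model of Jadbabaie et al. [1], exponential convergence of beliefs has been established for several such rules, both asymptotically [2] and in finite time [3].

Shahrampour, Rakhlin and Jadbabaie [4] proposed to measure the price of decentralization by $\mathbf{Cost}_{i,T}$, the Kullback–Leibler (KL) divergence between the beliefs of agent $i$ and of a centralized expert, summed over $T$ rounds. Let $B$ bound the log-likelihoods, let $\gamma$ be the spectral gap, and let $\mathcal I_*$ be the network-averaged divergence between the truth and its closest competitor. For the learning rate $\eta_0=\gamma/(16B\log n)$, their main theorem [4, Theorem 5] states that, with probability at least $1-\delta$,

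$$\mathbf{Cost}_{i,T}\le\max\Big\{\frac{8B^2}{\mathcal I_*^2}\log\frac{mT}{\delta},\ \frac{4B\log n}{\mathcal I_*}\frac{\log (mT)}{\gamma}\Big\}+1. \tag{1}$$

The same authors later removed the horizon. The best bound we know of, stated for symmetric networks in [5, Theorem 1], is

$$\mathbf{Cost}_{i,T}\le\frac{18B^2}{\mathcal I_*^2}\max\Big\{\log\frac{6m}{\delta},\frac{3\sqrt2B}{\mathcal I_*}\Big\}+\frac{48B\log n}{\mathcal I_*}\,\frac{\log m+2}{\gamma}. \tag{2}$$

More recent comparisons with centralized inference use other criteria. Huang and Wang [6] bound the loss in error probability, and Scala et al. [7] evaluate it asymptotically for Gaussian signals. Carpentiero et al. [8] show that such a loss is unavoidable for every decentralized rule. Kayaalp et al. [9] bound the limiting per-round disagreement when the state changes over time. None of these works determines the cumulative cost.

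Both (1) and (2) suggest that harder detection problems are more expensive to decentralize. However, a state that takes long to reject also produces little disagreement in each round, and we prove that the two effects cancel. Suppose the log-likelihood ratios are bounded by $L$, and let $\tau$ be the mixing time. We define a coefficient $\kappa_i$ that depends only on the network, and establish three results.

- The expected cost over an infinite horizon is $O(\eta L\kappa_i\log m)$ for learning rates $\eta\le1/(2L)$. With an explicit extra factor, the bound extends to $\eta\le1$. Identifiability is not required (Theorem 6).
- For $\eta\le 1/(2L\tau)$, a bound free of $\mathcal I_*$ also holds with high probability. In the setting of (2), the same theorem replaces the first term by $O\big((B/\mathcal I_*)\log(2/\delta)\big)$ (Theorem 8).
- In that range of $\eta$, the order $\eta L\kappa_i\log m$ is attained for *every* network and *every* agent, whenever $m\ge3$ and $L\ge2$ (Theorem 9).

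Section II sets up the model, and Section III proves the upper bounds. Section IV gives the lower bound and evaluates $\kappa_i$. Section V presents a directed network on which (1) fails, and Section VI concludes. The lemmas are proved in the appendix.

**Notation.** Functions of vectors act entrywise.

| Symbol | Meaning |
|---|---|
| $[n]$ | The set $\{1,\dots,n\}$ |
| $x(S)$ | The sum $\sum_{j\in S}x(j)$ |
| $\langle\cdot,\cdot\rangle$, $\mathbf 1$ | Euclidean inner product, all-ones vector |
| $\lVert M\rVert$ | Largest $\ell_1$ norm of a row of the matrix $M$ |
| $\mathbf{Var}_\mu[f]$ | Variance of $f(k)$ when $k$ is drawn from $\mu$ |
| $\lesssim$, $\asymp$ | Inequality, or equality, up to universal positive constants |

## II. The Model and the Algorithm

### A. Observation Model

The states are $\theta_1,\dots,\theta_m$ with $m\ge2$, and $\theta_1$ is true. In round $t$, agent $j\in[n]$ observes $o_{j,t}\sim\ell_j(\cdot|\theta_1)$, independently across agents and rounds. Let $\mathcal F_t$ be generated by the first $t$ rounds, and put

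$$X_{j,t}(k)=\log\frac{\ell_j(o_{j,t}|\theta_1)}{\ell_j(o_{j,t}|\theta_k)},\qquad d_j(k)=\mathbb E X_{j,t}(k)=D_{KL}\big(\ell_j(\cdot|\theta_1)\,\|\,\ell_j(\cdot|\theta_k)\big).$$

**A1.** The likelihoods of each agent have a common support, and $|X_{j,t}(k)|\le L$ for some $L\ge1$.

The boundedness assumption of [4] implies A1 with $L=\max\{2B,1\}$. In comparisons with (1) and (2) we take $B\ge1/2$ and $L=2B$. This is automatic for nontrivial discrete signals, for which $B\ge\log2$.

### B. Network Model

Agent $i$ gives weight $[W]_{ij}$ to agent $j$, where $W$ is a stochastic matrix and $n\ge2$.

**A2.** The matrix $W$ is irreducible and aperiodic.

Let $\pi$ be the stationary distribution of $W$, and let $w$ be its largest entry. The spectral gap $\gamma$ is one minus the second largest modulus of an eigenvalue. Define

$$\Gamma_s=W^s-\mathbf 1\pi^{\mathsf T},\qquad \tau=\min\{t\ge1:\|\Gamma_t\|\le1/2\}.$$

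The sequence $\|\Gamma_s\|$ is nonincreasing and at most $2$, and $\Gamma_{s+t}=\Gamma_s\Gamma_t$. Hence

$$\|\Gamma_{b\tau}\|\le2^{-b}\quad(b\ge1),\qquad\sum_{s\ge0}\|\Gamma_s\|\le3\tau. \tag{3}$$

Fix an agent $i$. Write $a_s(j)=[\Gamma_s]_{ij}$, $z_t=\sum_{s=0}^{t-1}a_s$ and $z=\sum_{s\ge0}a_s$. Thus $z$ is row $i$ of the *fundamental matrix* of $W$. Our network coefficient is

$$\kappa_i=\max\{\beta_i,v_i\},\qquad \beta_i=\max_{\emptyset\ne S\subseteq[n]}\frac{z(S)^2}{\pi(S)},\qquad v_i=\max_{j}\frac1{\pi(j)}\sum_{s\ge0}a_s(j)^2. \tag{4}$$

The term $\beta_i$ measures the agent's systematic surplus or deficit of information from a group $S$. The term $v_i$ measures the noise caused by weighting a source differently from the expert.

Finally, let $\mathcal I(k)=\sum_j\pi(j)d_j(k)$, and let $\mathcal I_*$ be its smallest positive entry. We exclude the trivial case $\mathcal I=0$. Note that $\mathcal I_*\le L$. Our upper bounds are stated in terms of

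$$K_i=\min\Big\{L\kappa_i,\ \frac{L^2\tau^2}{\mathcal I_*}\Big\},\qquad K=\max_iK_i,\qquad\kappa=\max_i\kappa_i.$$

### C. Centralized and Distributed Detection

We analyze the two algorithms of [4] without modification. Let $\psi_{j,t}(k)=\log\ell_j(o_{j,t}|\theta_k)$. Starting from zero, the expert and the agents compute

$$\phi_t=\phi_{t-1}+\sum_j\pi(j)\psi_{j,t},\qquad\phi_{i,t}=\sum_j[W]_{ij}\phi_{j,t-1}+\psi_{i,t}.$$

Their beliefs are $\mu_t\propto e^{\eta\phi_t}$ and $\mu_{i,t}\propto e^{\eta\phi_{i,t}}$, and the cost is

$$\mathbf{Cost}_{i,T}=\sum_{t=1}^TD_{KL}(\mu_{i,t}\|\mu_t).$$

The cost is nondecreasing in $T$, so we work with $T=\infty$. Unrolling the recursions shows that both beliefs have the form

$$\nu_t\propto\exp\Big\{-\eta\sum_{s=0}^{t-1}\sum_jp_s(j)X_{j,t-s}\Big\}, \tag{5}$$

with $p_s=\pi$ for the expert and $p_s=\pi+a_s$ for agent $i$. Consequently,

$$\mu_{i,t}\propto\mu_te^{-\eta q_t},\qquad q_t=\sum_{s=0}^{t-1}\sum_ja_s(j)X_{j,t-s},\qquad\|q_t\|_\infty\le3L\tau. \tag{6}$$

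## III. Finite-time Analysis of the Cost

Assumptions A1 and A2 are in force throughout. We begin with two standard facts about likelihood ratios, which say that weak signals also fluctuate little.

**Lemma 1.** *For $X=X_{j,t}(k)$ and $\lambda\in[0,1]$,*

$$\mathbb Ee^{-\lambda X}\le1-\lambda(1-\lambda)e^{-\lambda L}d_j(k),\qquad\mathbb EX^2\le3Ld_j(k).$$

The next lemma bounds the disagreement about a state by the information available against that state.

**Lemma 2.** *Let $Q(k)=2\sqrt{K_i\mathcal I(k)}$ and $0\le r\le t$.*

*(a) For $f\in[0,b]^n$, we have $|\langle z-z_t,f\rangle|\le\min\{1,2\|\Gamma_t\|^{1/2}\}\sqrt{b\beta_i\langle\pi,f\rangle}$.*

*(b) We have $\big|\sum_j(z_t(j)-z_r(j))d_j(k)\big|\le Q(k)$. In particular, $|\mathbb Eq_t|\le Q$.*

*(c) We have $L\sum_j\sum_{s\ge0}a_s(j)^2d_j(k)\le3K_i\mathcal I(k)$ and $L\|z_t\|_\infty\le4K_i$.*

We now consider a single round. Part (b) below is a two-sided variant of [4, Lemma 4]. Part (a) needs no smallness condition.

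**Lemma 3.** *Let $\mu$ be a positive probability vector, and let $\mu'\propto\mu e^{-f}$.*

*(a) For every vector $x$,*

$$D_{KL}(\mu'\|\mu)\le\big\langle\mu+\mu',\min\{x^2/2,\,2|x|\}\big\rangle+2\langle\mu-\mu',f-x\rangle.$$

*(b) If $\|f\|_\infty\le3/2$, then $D_{KL}(\mu'\|\mu)\asymp\mathbf{Var}_\mu[f]$.*

We will apply part (a) with $f=\eta q_t$ and $x=\eta\,\mathbb Eq_t$. The last term then involves noise that is correlated with the beliefs. We control it by exchanging two samples of the same agent, in the spirit of Stein's exchangeable pairs.

**Lemma 4.** *Let $u_t(k)=\sum_j\big(\pi(j)|z_t(j)|+3\sum_{s<t}a_s(j)^2\big)d_j(k)$. Then*

$$\mathbb E\langle\mu_t-\mu_{i,t},\,q_t-\mathbb Eq_t\rangle\le3\eta Le^{8\eta L}\,\mathbb E\langle\mu_t+\mu_{i,t},u_t\rangle.$$

To sum over time, we charge each round to a decrease of the log-partition function, whose total decrease is at most $\log m$. This is related to Catoni's localization technique [10], which compares partition functions at two temperatures. The proof also reverses the order of the samples, a classical device for iterated random maps [11] that was used for social learning in [12].

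**Lemma 5.** *Let $0<\eta\le1$, and put*

$$c=(1-\eta w)e^{-\eta L},\qquad\Delta_{r,t}=c\eta\max\{(t-r)\mathcal I-Q,\,0\}.$$

*For each of the sequences $\nu_t=\mu_t$ and $\nu_t=\mu_{i,t}$,*

$$\sum_{t\ge2}\mathbb E\Big\langle\nu_t,\sum_{r=1}^{t-1}\frac{\Delta_{r,t}}{t^2}\Big\rangle\le\log m,\qquad\sum_{r\ge1}\mathbb E\Big\langle\nu_r,\sum_{t>r}\frac{1-e^{-\Delta_{r,t}}}{t^2}\Big\rangle\le\log m.$$

**Theorem 6.** *Assume A1 and A2. Let $0<\eta\le1$ with $\eta w<1$. Then every agent $i$ satisfies*

$$\mathbb E\,\mathbf{Cost}_{i,\infty}\lesssim\frac{e^{10\eta L}}{1-\eta w}\;\eta\,\min\Big\{L\kappa_i,\frac{L^2\tau^2}{\mathcal I_*}\Big\}\log m.$$

*For $\eta\le1/(2L)$, the first factor is bounded by a universal constant.*

*Proof.* Lemmas 2(b), 3(a) and 4 give

$$\mathbb ED_{KL}(\mu_{i,t}\|\mu_t)\le\mathbb E\langle\mu_t+\mu_{i,t},g_t\rangle,\qquad g_t=\min\{\eta^2Q^2/2,\,2\eta Q\}+6\eta^2Le^{8\eta L}u_t.$$

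By Lemma 2(c), $Lu_t\le13K_i\mathcal I$. Therefore

$$g_t\le80e^{8\eta L}\eta^2K_i\mathcal I=20e^{8\eta L}\eta^2Q^2. \tag{7}$$

Since $\mathcal I\le L$, round $1$ contributes $\lesssim e^{9\eta L}\eta K_i$. States with $\mathcal I(k)=0$ contribute nothing. Fix any other state, suppress the argument $k$, and split the remaining rounds at $t_k=4Q/\mathcal I$.

*Late rounds.* If $t\ge\max\{2,t_k\}$, then

$$\sum_{r=1}^{t-1}\Delta_{r,t}\ge c\eta(t-1)\Big(\frac{t\mathcal I}2-Q\Big)\ge\frac{c\eta t^2\mathcal I}8.$$

Together with (7), this gives

$$g_t\lesssim\frac{e^{8\eta L}\eta K_i}{c}\sum_{r=1}^{t-1}\frac{\Delta_{r,t}}{t^2}. \tag{8}$$

*Early rounds.* Let $2\le r<t_k$. We have $|z_r(j)|\le r$ and $a_s(j)^2\le|a_s(j)|\le2\pi(j)+a_s(j)$. Lemma 2(b) then yields $u_r\le7r\mathcal I+3Q\le31Q$, so $g_r\lesssim e^{9\eta L}\eta Q$. Combining this with (7), we get

$$g_r\lesssim e^{9\eta L}\,\eta Q\min\{1,\eta Q\}.$$

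On the other hand, $\Delta_{r,t}\ge3c\eta Q$ for all $t\ge2t_k$, and $\sum_{t\ge2t_k}t^{-2}\ge1/(3t_k)$. As $c\le1$, it follows that

$$\sum_{t>r}\frac{1-e^{-\Delta_{r,t}}}{t^2}\gtrsim c\min\{1,\eta Q\}\frac{\mathcal I}{Q}.$$

Using $Q^2/\mathcal I=4K_i$, we conclude that

$$g_r\lesssim\frac{e^{9\eta L}\eta K_i}{c}\sum_{t>r}\frac{1-e^{-\Delta_{r,t}}}{t^2}. \tag{9}$$

Weight (8) and (9) by the beliefs, sum over states and rounds, and apply Lemma 5. ∎

If all self-reliances are positive, then $w<1$, so the theorem covers the untempered update $\eta=1$. For the high-probability bound we need a moment inequality whose exponent is proportional to the variance.

**Lemma 7.** *Let $\xi_1,\dots,\xi_N$ be independent centered Euclidean vectors such that $V=\sum_r\|\xi_r\|_2^2\le b$ almost surely. Then*

$$\mathbb E\exp\Big\{\frac{\|\sum_r\xi_r\|_2^2-8\,\mathbb EV}{16b}\Big\}\le1.$$

**Theorem 8.** *Assume A1 and A2. Let $0<\eta\le1/(2L\tau)$ and $\delta\in(0,1)$. For each agent $i$, with probability at least $1-\delta$,*

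$$\mathbf{Cost}_{i,\infty}\lesssim\eta K\log m+\eta^2L(K+L\tau^2)\log\frac2\delta. \tag{10}$$

*In particular, on the same event,*

$$\mathbf{Cost}_{i,\infty}\lesssim\min\Big\{(1+\eta L\kappa)\log\frac{2m}\delta,\ \ \frac L{\mathcal I_*}\Big(\tau\log m+\log\frac2\delta\Big)\Big\}. \tag{11}$$

*Proof.* We use Ville's inequality twice: a nonnegative supermartingale started at $1$ ever exceeds $2/\delta$ with probability at most $\delta/2$.

For a sequence of vectors $x=(x_t)$, define a random seminorm by $\|x\|_\mu^2=\sum_{t\ge1}\langle\mu_t,x_t^2\rangle$. Put $G=\sum_{t\ge0}\langle\mu_t,\mathcal I\rangle$ and $N_t=q_t-\mathbb Eq_t$. By (6) and Lemmas 3(b) and 2(b),

$$\mathbf{Cost}_{i,\infty}\lesssim\eta^2\|q\|_\mu^2\lesssim\eta^2\big(KG+\|N\|_\mu^2\big). \tag{12}$$

We also record that the expert's belief changes slowly:

$$\mu_t\le e^{2\eta L|t-r|}\mu_r\le e^{|t-r|/\tau}\mu_r. \tag{13}$$

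*Step 1: bounding $G$.* Let $\bar X_t=\sum_j\pi(j)X_{j,t}$ and $\Phi_t=\sum_k\exp\{-\eta\sum_{r\le t}\bar X_r(k)\}$. Then $\Phi_0=m$ and $\Phi_t\ge1$. Take $\lambda=1/(2L)\ge\eta$. Jensen's inequality gives

$$(\Phi_{t+1}/\Phi_t)^{\lambda/\eta}=\langle\mu_t,e^{-\eta\bar X_{t+1}}\rangle^{\lambda/\eta}\le\sum_j\pi(j)\langle\mu_t,e^{-\lambda X_{j,t+1}}\rangle.$$

By Lemma 1, the conditional mean of the right side given $\mathcal F_t$ is at most $1-\lambda\langle\mu_t,\mathcal I\rangle/4$. Hence $(\Phi_t/m)^{\lambda/\eta}\exp\{\frac\lambda4\sum_{r<t}\langle\mu_r,\mathcal I\rangle\}$ is a supermartingale. With probability at least $1-\delta/2$,

$$G\le\frac{4\log m}\eta+8L\log\frac2\delta. \tag{14}$$

*Step 2: reducing to recent noise.* Let $Y_{j,t}=X_{j,t}-d_j$. For each agent $l$, define

$$M_{l,t}=\sum_{0\le s<\min\{t,\tau\}}\sum_j[\Gamma_s]_{lj}Y_{j,t-s},$$

which is zero for $t\le0$. Since $\Gamma_{b\tau+s}=\Gamma_{b\tau}\Gamma_s$, we have

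$$N_t=M_{i,t}+\sum_{b\ge1}\sum_l[\Gamma_{b\tau}]_{il}M_{l,t-b\tau}.$$

By (13), delaying a sequence by $b\tau$ rounds multiplies its seminorm by at most $e^{b/2}$. Moreover, $\sum_{b\ge0}2^{-b}e^{b/2}<6$. Thus (3), the triangle inequality and Cauchy–Schwarz give a deterministic probability vector $\rho$ such that

$$\|N\|_\mu^2\le36\sum_l\rho(l)\|M_l\|_\mu^2. \tag{15}$$

*Step 3: summing over blocks.* For $h\ge0$, let $J_h=\{h\tau+1,\dots,(h+1)\tau\}$. For $r\in J_h$, let $\xi_r$ be the vector with coordinates

$$\xi_r(l,t,k)=\sqrt{\rho(l)\mu_{h\tau}(k)}\,\sum_j[\Gamma_{t-r}]_{lj}Y_{j,r}(k)\quad\text{for }0\le t-r<\tau,$$

and zero otherwise. Put $U_h=\|\sum_{r\in J_h}\xi_r\|_2^2$ and $V_h=\sum_{r\in J_h}\|\xi_r\|_2^2$.

Each $M_{l,t}$ uses samples from at most two blocks. Block $J_h$ affects it only when $h\tau<t<(h+2)\tau$. By (13),

$$\sum_l\rho(l)\|M_l\|_\mu^2\le2e^2\sum_hU_h. \tag{16}$$

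Given $\mathcal F_{h\tau}$, the vectors $\xi_r$ with $r\in J_h$ are independent and centered, and $V_h\le16L^2\tau^2$. Independence across agents, Lemma 1, Lemma 2(c) applied to each agent $l$, and (13) yield

$$\mathbb E[V_h|\mathcal F_{h\tau}]\le9K\tau\langle\mu_{h\tau},\mathcal I\rangle\le9eK\sum_{t=h\tau}^{(h+1)\tau-1}\langle\mu_t,\mathcal I\rangle.$$

By Lemma 7, the partial products of $\exp\{(U_h-8\mathbb E[V_h|\mathcal F_{h\tau}])/(256L^2\tau^2)\}$ form a supermartingale. With probability at least $1-\delta/2$,

$$\sum_hU_h\le72eKG+256L^2\tau^2\log\frac2\delta.$$

Combining this with (12) and (14)–(16) proves (10). Substituting either $K\le L\kappa$ or $K\le L^2\tau^2/\mathcal I_*$ gives (11), because $\eta L\tau\le1/2$ and $\mathcal I_*\le L$. ∎

Let us compare Theorem 8 with (2). In symmetric networks $\tau\le4\log n/\gamma$, as shown in Proposition 10 below, so the rate $\eta_0$ is admissible. The second entry of (11) is then at most a constant times

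$$\frac B{\mathcal I_*}\Big(\frac{\log n\,\log m}\gamma+\log\frac2\delta\Big).$$

Since $\mathcal I_*\le2B$, this never exceeds (2) by more than a universal factor, and it has no term in $\mathcal I_*^{-2}$ or $\mathcal I_*^{-3}$. The first entry of (11) gives the larger improvement: it stays fixed as $\mathcal I_*\to0$, while (2) grows cubically. Our universal constants are large, and we have not optimized them.

## IV. How Network Topology Determines the Cost

### A. A Matching Lower Bound

The coefficient $\kappa_i$ cannot be replaced by one of smaller order in any network.

**Theorem 9.** *Let $W$ satisfy A2. Let $i\in[n]$, $m\ge3$, $L\ge2$ and $0<\eta\le1/(2L\tau)$. Then*

$$\sup_\ell\ \mathbb E\,\mathbf{Cost}_{i,\infty}\asymp\eta L\kappa_i\log m,$$

*where the supremum is over likelihoods satisfying A1. The lower bound is achieved with finite signal spaces and a globally identifiable true state.*

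*Proof.* Theorem 6 gives the upper bound. For the lower bound we build two groups of false states that the expert rejects at the same rate, but that agent $i$ treats differently.

*Step 1: the signals.* Agent $j$ observes independent bits indexed by $k=2,\dots,m$. Under $\theta_1$, bit $k$ equals one with probability $\varepsilon_j(k)\in[0,1/8]$. Under $\theta_k$, this probability is multiplied by $e^{-L}$, and the other bits are unchanged. The variables $X_{j,t}(k)$ are then independent over all three indices.

For a bit with parameter $\varepsilon$, the variable $X$ equals $L$ with probability $\varepsilon$. Otherwise it equals $-x_0$, where $0\le x_0\le\varepsilon/(1-\varepsilon)\le1/7$. Thus A1 holds.

Tilt the law of $X$ by $e^{-\lambda X}$, with $0\le\lambda\le1/L$. The normalizing constant lies in $[7/8,1]$, so the tilted probability of a one is $\asymp\varepsilon$. Hence

$$|\mathbb E_\lambda X|\lesssim\varepsilon L,\qquad\mathrm{Var}_\lambda X\asymp\varepsilon L^2. \tag{17}$$

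If $\lambda\le1/(2L)$, then $\mathbb E[Xe^{-\lambda X}]\ge\varepsilon(Le^{-1/2}-e^{1/28})\ge\varepsilon L/12$. In this range,

$$\mathbb E_\lambda X\asymp\varepsilon L,\qquad-\log\mathbb Ee^{-\lambda X}=\int_0^\lambda\mathbb E_uX\,du\asymp\lambda\varepsilon L. \tag{18}$$

Split the false states into two groups whose sizes differ by at most one. In the first group, set $\varepsilon_j(k)=\varepsilon$ for $j$ in a set $S$. In the second, set $\varepsilon_j(k)=\varepsilon'$ for $j$ in a set $S'$. All other parameters are zero.

Let $y_t(k)=\exp\{-\eta\sum_{r\le t}\sum_j\pi(j)X_{j,r}(k)\}$ and $\Phi_t=\sum_ky_t(k)$, so that $\mu_t=y_t/\Phi_t$. By (18), $\mathbb Ey_t(k)$ equals $e^{-Rt}$ in the first group and $e^{-R't}$ in the second, where

$$R\asymp\eta L\varepsilon\pi(S),\qquad R'\asymp\eta L\varepsilon'\pi(S').$$

*Step 2: the parameters.* Take $k$ in the first group and $k'$ in the second, and let $D_t=q_t(k)-q_t(k')$. Write $\mathbb E^{a,b}$ for expectation under the law tilted by $y_t(k)^ay_t(k')^b$. The bits remain independent under this law. Put

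$$\Lambda=\varepsilon L^2\kappa_i\pi(S),\qquad t_*=\frac{\log m}{2R}.$$

We choose the parameters and an integer $t_0\ge1$ so that

$$R'=R,\qquad\varepsilon'\lesssim\varepsilon,\qquad t_*\ge2t_0,\qquad\mathbb E^{1,1}D_t^2\gtrsim\Lambda\ \text{ for }t\ge t_0. \tag{19}$$

Suppose first that $v_i\ge\beta_i$. Take $S=S'=\{j\}$, where $j$ attains $v_i$, and take $\varepsilon'=\varepsilon$. Choose $t_0$ with $\sum_{s<t_0}a_s(j)^2\ge v_i\pi(j)/2$. By (17), the tilted variance of $D_t$ is $\gtrsim\Lambda$ for $t\ge t_0$. A sufficiently small $\varepsilon$ ensures $t_*\ge2t_0$.

Suppose next that $\beta_i>v_i$, and let $S$ attain $\beta_i$. All entries of $z$ on $S$ have the same strict sign, since deleting any other entry would increase the ratio in (4). Let $S'$ be the set where $z$ has the opposite sign. The entries of $z$ sum to zero, so $|z(S')|\ge|z(S)|$. Maximality of $S$ then forces $\pi(S')\ge\pi(S)$.

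For $\varepsilon$ below a universal constant, continuity provides $\varepsilon'\lesssim\varepsilon$ with $R'=R$. This implies $\varepsilon'\pi(S')\asymp\varepsilon\pi(S)$. Let $f(j)$ and $f'(j)$ be the means of $X_{j,1}(k)$ and $X_{j,1}(k')$ under $\mathbb E^{1,1}$. Then $\mathbb E^{1,1}D_t=\langle z_t,f-f'\rangle$. The choice of signs, (18) and Lemma 2(a) give

$$|\langle z,f-f'\rangle|\gtrsim\varepsilon L\sqrt{\beta_i\pi(S)},\qquad|\langle z-z_t,f-f'\rangle|\lesssim\|\Gamma_t\|^{1/2}\,\varepsilon L\sqrt{\beta_i\pi(S)}.$$

By (3), there is a universal integer $b_0$ such that $\mathbb E^{1,1}D_t^2\gtrsim\varepsilon\Lambda$ for $t\ge t_0=b_0\tau$. Also, $t_*\gtrsim1/(\eta L\varepsilon)\gtrsim\tau/\varepsilon$. Fixing $\varepsilon$ as a small enough universal constant gives (19).

In both cases we also have

$$\mathbb E^{a,b}D_t^2\lesssim\Lambda\qquad\text{for }a,b\in\{1,2\}. \tag{20}$$

Indeed, every tilt is at most $2\eta\le1/L$, so (17) applies. The variance is $\lesssim L^2v_i(\varepsilon\pi(S)+\varepsilon'\pi(S'))$. The squared mean is $\lesssim L^2\beta_i(\varepsilon^2\pi(S)+\varepsilon'^2\pi(S'))$, by Lemma 2(a) applied to the positive and negative parts of the tilted means.

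*Step 3: the cost of one round.* Let $t_0\le t\le t_*$, so that $\zeta=e^{-Rt}\ge m^{-1/2}$. Put $U=y_t(k)y_t(k')D_t^2$. By (19), $\mathbb EU\gtrsim\zeta^2\Lambda$.

Lemma 1 shows that $y_t(k)$ and $y_t(k')$ have second moments at most one. Hence (20) gives $\mathbb E[U(y_t(k)+y_t(k'))]\lesssim\zeta\Lambda$. The other terms of $\Phi_t$ are independent of $U$, so

$$\mathbb E[U\Phi_t]\lesssim(1+m\zeta+\zeta^{-1})\,\mathbb EU\lesssim m\zeta\,\mathbb EU.$$

Jensen's inequality under the law tilted by $U$ now yields

$$\mathbb E\frac U{\Phi_t^2}\ge\frac{(\mathbb EU)^3}{(\mathbb E[U\Phi_t])^2}\gtrsim\frac\Lambda{m^2}.$$

The variance $\mathbf{Var}_{\mu_t}[q_t]$ is at least the sum of $U/\Phi_t^2$ over the pairs $(k,k')$, and there are at least $m^2/9$ such pairs. By (6) and Lemma 3(b), round $t$ has expected cost $\gtrsim\eta^2\Lambda$. At least $t_*/2$ rounds qualify, and $\eta^2\Lambda t_*\asymp\eta L\kappa_i\log m$. ∎

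### B. Effect of Centrality and Spectral Gap

In reversible networks, familiar quantities control $\kappa_i$ and $\tau$.

**Proposition 10.** *If $W$ is reversible, then*

$$\frac{(1-\pi(i))^2}{\pi(i)}\le\kappa_i\le\frac1{\pi(i)\gamma^2}.$$

*If also $\min_j\pi(j)\ge n^{-2}$, then $\tau\le4\log n/\gamma$.*

*Proof.* The lower bound is the term $j=i$, $s=0$ of $v_i$. Put $\|x\|_*^2=\sum_jx(j)^2/\pi(j)$. By Cauchy–Schwarz and (4),

$$\beta_i\le\|z\|_*^2,\qquad v_i\le\sum_s\|a_s\|_*^2,\qquad\|a_s\|_1\le\|a_s\|_*. \tag{21}$$

The spectral theorem gives $\|a_s\|_*\le(1-\gamma)^s/\sqrt{\pi(i)}$, and summing over $s$ proves the upper bound. Under the additional hypothesis, $\|\Gamma_s\|\le ne^{-\gamma s}$. Hence $\tau\le\lceil\log(2n)/\gamma\rceil\le4\log n/\gamma$. ∎

For example, in any symmetric network the expected cost at rate $\eta_0$ is $\lesssim n\log m/(\gamma\log n)$, however weak the signals are.

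### C. Star, Cycle and Grid Networks

We return to the three examples of [4]. Each agent has a fixed self-reliance $\omega\in(0,1)$ and divides the remaining weight equally among its neighbors. The grid is the $\sqrt n\times\sqrt n$ torus.

**Corollary 11.** *Let $m\ge3$, $L\ge2$ and $\eta=\eta_0=\gamma/(8L\log n)$. Up to constants depending only on $\omega$, the orders are as follows.*

| Agent | $\gamma$ | $\kappa_i$ | Worst-case expected cost |
|---|---|---|---|
| Star, hub | $1$ | $1$ | $\log m/\log n$ |
| Star, leaf | $1$ | $n$ | $n\log m/\log n$ |
| Cycle | $n^{-2}$ | $n^4$ | $n^2\log m/\log n$ |
| Grid | $n^{-1}$ | $n^2$ | $n\log m/\log n$ |

*Proof.* By Proposition 10, Theorem 9 applies, so it suffices to find $\gamma$ and $\kappa_i$. The nontrivial eigenvalues of the star are $\omega$ and $2\omega-1$. Its centralities are $1/2$ at the hub and $1/(2n-2)$ at the leaves. Proposition 10 gives the first two rows.

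The cycle and the grid are symmetric and vertex-transitive. With eigenvalues $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n\ge2\omega-1$, we therefore have

$$\|z\|_*^2=\sum_{r\ge2}(1-\lambda_r)^{-2},\qquad\sum_s\|a_s\|_*^2=\sum_{r\ge2}(1-\lambda_r^2)^{-1}.$$

On the cycle, the numbers $1-\lambda_r$ have order $x^2/n^2$ for integer frequencies $0<|x|\le n/2$. On the grid, they have order $(x^2+y^2)/n$ for nonzero integer frequencies with $|x|,|y|\le\sqrt n/2$. This gives $\gamma$. The series $\sum x^{-4}$ and $\sum(x^2+y^2)^{-2}$ converge, so (21) gives the upper bounds on $\kappa_i$.

Conversely, transitivity provides an eigenvector $f$ for $\lambda_2$ with $f(i)=\|f\|_\infty=1$. Then $(1-\lambda_2)^{-1}=\langle z,f\rangle\le\|z\|_1\le2\sqrt{\beta_i}$. ∎

The hub and the leaves of a star thus differ by a factor of order $n$, a distinction that (1) and (2) do not make. To see the size of the improvement, suppose that $B$ is constant and some false state can be recognized by only one agent. On each of these networks, with that agent a leaf in the case of the star, we have $\mathcal I_*=O(1/n)$. The bound (2) is then at least of order $n^3$.

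## V. Example: Binary Signal Detection over a Directed Chain

Our results use the mixing time where [4] uses $\log n/\gamma$. The following example shows that a change of this kind is necessary in directed networks.

Let $\pi(j)=2^{-j}$ for $j<n$, and $\pi(n)=2^{-(n-1)}$. Define $W$ by

$$[W]_{1j}=\pi(j),\qquad[W]_{j,j-1}=1\ \ (1<j<n),\qquad[W]_{nn}=[W]_{n,n-1}=\tfrac12.$$

This is the reversed winning-streak chain of [13], and $\pi$ is stationary for it. The first $n-1$ rows of $W^{n-1}$ equal $\pi$. By stationarity, so does the last. Hence all nontrivial eigenvalues vanish, and $\gamma=1$.

Take $m=2$. Agent $1$ observes a bit that indicates the correct state with probability $3/4$, and all other agents observe fair coins. Then $B$ and $\mathcal I_*$ are constants. No signal of agent $1$ reaches agent $n-1$ during the first $T=n-2$ rounds, so its belief remains uniform. In those rounds,

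$$D_{KL}(\mu_{n-1,t}\|\mu_t)\ge\frac{\eta_0}4\sum_{r\le t}X_{1,r}(2)-\log2.$$

By the law of large numbers, $\mathbf{Cost}_{n-1,T}\gtrsim n^2/\log n$ with probability tending to one. For fixed $\delta$, however, the right side of (1) is $O(\log^2n)$.

The diagonalizability assumed in [4] does not remove the problem. Mix $W$ with a small multiple of a positive stochastic matrix having distinct eigenvalues. The discriminant is a nonzero polynomial in the mixing weight, so the mixture is diagonalizable for all small positive weights. The quantities $\gamma$, $\pi$ and $\mathbf{Cost}_{n-1,T}$ vary continuously, so the violation persists.

The step that fails is the estimate $\|\Gamma_t\|\le n(1-\gamma)^t$ in the proof of [4, Lemma 2]. That estimate is valid for symmetric networks. Whenever it holds, $\tau\le4\log n/\gamma$, and Theorem 8 applies at the rate $\eta_0$.

## VI. Conclusion

The decentralization cost is bounded independently of the horizon and of the difficulty of the detection problem. For $\eta\le1/(2L\tau)$, its worst-case expectation has order $\eta L\kappa_i\log m$ for each agent of each network. Two questions remain. For larger learning rates we proved only an upper bound in expectation, and we do not claim that it is tight. Also, our lower bound concerns the averaging rule of [4], so the smallest cost achievable by an arbitrary local protocol is still to be determined.

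## Appendix: Proofs

***Proof of Lemma 1.*** Let $h(y)=y-1-\log y$ and $h_\lambda(y)=1-\lambda+\lambda y-y^\lambda$. Both functions vanish at $y=1$, together with their first derivatives. For $y\ge e^{-L}$ we have $h_\lambda''\ge\lambda(1-\lambda)e^{-\lambda L}h''$, and hence $h_\lambda\ge\lambda(1-\lambda)e^{-\lambda L}h$. Substitute $y=e^{-X}$ and use $\mathbb Ee^{-X}=1$ to obtain the first claim.

The second claim follows by taking expectations in

$$x^2\le(2+L)(e^{-x}-1+x),\qquad x\le L.$$

For $x\le0$, this holds because $e^{-x}-1+x\ge x^2/2$. For $x\ge0$, the function $(2+x)(e^{-x}-1+x)-x^2$ vanishes at zero and has derivative $1-(1+x)e^{-x}\ge0$. ∎

***Proof of Lemma 2.*** (a) Writing $f$ as an integral over its level sets and using Cauchy–Schwarz, we get

$$|\langle z,f\rangle|\le\int_0^b\sqrt{\beta_i\,\pi(\{f>u\})}\,du\le\sqrt{b\beta_i\langle\pi,f\rangle}. \tag{22}$$

Next, $\langle z-z_t,f\rangle=\langle z,W^tf\rangle=\langle z,\Gamma_tf\rangle$. The vector $W^tf$ lies in $[0,b]^n$ and has the same $\pi$-mean as $f$, so (22) gives the factor $1$. The positive and negative parts of $\Gamma_tf$ are bounded by $b\|\Gamma_t\|$. Their $\pi$-means are equal and at most $\langle\pi,f\rangle$. Applying (22) to each part gives the other factor.

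(b) By part (a), every $f\in[0,b]^n$ satisfies

$$|\langle z_t-z_r,f\rangle|\le2\sqrt{b\beta_i\langle\pi,f\rangle}. \tag{23}$$

So the sum in question is at most $2\sqrt{L\kappa_i\mathcal I(k)}$ in absolute value. The entries of $z_t-z_r$ sum to zero and $0\le d_j(k)\le L$, so (3) also bounds it by $3L\tau/2$. If $\mathcal I(k)>0$, then $\mathcal I(k)\ge\mathcal I_*$, and the two bounds give the claim. If $\mathcal I(k)=0$, all $d_j(k)$ vanish.

(c) The first quantity is at most $Lv_i\mathcal I(k)$ by (4), and at most $3L^2\tau$ by (3). We conclude as in (b).

For the second quantity, (3) gives $L\|z_t\|_\infty\le3L\tau\le3L^2\tau^2/\mathcal I_*$. It remains to show that $\|z_t\|_\infty\le4\beta_i$. Let $S=[n]\setminus\{i\}$. Since $z_1(S)=-\pi(S)$, inequality (23) gives $\pi(S)\le4\beta_i$. A second application gives $|z_t(S')|\le4\beta_i$ for every $S'\subseteq S$. This covers each $j\ne i$, and also $z_t(i)=-z_t(S)$. ∎

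***Proof of Lemma 3.*** (a) Let $J=D_{KL}(\mu'\|\mu)+D_{KL}(\mu\|\mu')=\langle\mu-\mu',f\rangle$. For positive numbers $\alpha,\alpha'$ and real $x$,

$$(\alpha-\alpha')x\le\frac{(\alpha-\alpha')^2}{\alpha+\alpha'}+(\alpha+\alpha')\min\Big\{\frac{x^2}4,|x|\Big\}.$$

The logarithmic mean is at most the arithmetic mean, so the first term on the right is at most $\frac12(\alpha-\alpha')\log(\alpha/\alpha')$. Summing over coordinates gives

$$J\le\tfrac12J+\big\langle\mu+\mu',\min\{x^2/4,|x|\}\big\rangle+\langle\mu-\mu',f-x\rangle.$$

Rearranging proves the claim.

(b) Let $\mu^u\propto\mu e^{-uf}$. Differentiation in $u$ gives $D_{KL}(\mu'\|\mu)=\int_0^1u\,\mathbf{Var}_{\mu^u}[f]\,du$. We have $e^{-3}\mu\le\mu^u\le e^3\mu$. The variances obey the same comparison, because $\mathbf{Var}_\mu[f]=\min_{a\in\mathbb R}\langle\mu,(f-a)^2\rangle$. ∎

***Proof of Lemma 4.*** Fix $t$ and $j$, and let $\nu_t$ be either belief in (5). Abbreviate $p_s=p_s(j)$ and $a_s=a_s(j)$, and put

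$$h_s=\mathbb E\langle\nu_t,X_{j,t-s}-d_j\rangle,\qquad C_j=3\eta Le^{8\eta L}\,\mathbb E\langle\nu_t,d_j\rangle.$$

Take distinct $s,s'<t$, and write $X=X_{j,t-s}$ and $X'=X_{j,t-s'}$. For $x,y\in[0,1]$, let $\nu^{x,y}$ be the belief (5) with the weights of $X$ and $X'$ replaced by $x$ and $y$. If $t=1$, simply omit $X'$. Define $H(x,y)=\mathbb E\langle\nu^{x,y},X-d_j\rangle$. Then

$$\partial_xH=-\eta\,\mathbb E\,\mathbf{Cov}_{\nu^{x,y}}[X-d_j,X],\qquad\partial_yH=-\eta\,\mathbb E\,\mathbf{Cov}_{\nu^{x,y}}[X-d_j,X'].$$

Use the bound $|\mathbf{Cov}_\nu[f,g]|\le\frac12\langle\nu,f^2+g^2\rangle$. Every $\nu^{x,y}$, including $\nu_t$, is within a factor $e^{4\eta L}$ of $\nu^{0,0}$, which is independent of $(X,X')$. By Lemma 1, both derivatives are therefore at most $3\eta Le^{4\eta L}\,\mathbb E\langle\nu^{0,0},d_j\rangle\le C_j$ in absolute value.

Independence gives $H(0,y)=0$. By definition $h_s=H(p_s,p_{s'})$, and exchanging $X$ with $X'$ gives $h_{s'}=H(p_{s'},p_s)$. Consequently,

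$$|h_s|\le C_jp_s,\qquad|h_s-h_{s'}|\le2C_j|p_s-p_{s'}|\le2C_j|a_s-a_{s'}|.$$

Now use the identity

$$\sum_{s<t}a_sh_s=\frac{z_t(j)}t\sum_{s<t}h_s+\frac1{2t}\sum_{s,s'<t}(a_s-a_{s'})(h_s-h_{s'}).$$

We have $\sum_{s<t}p_s\le t\pi(j)+|z_t(j)|$. Moreover, both $z_t(j)^2/t$ and $\frac1{2t}\sum_{s,s'<t}(a_s-a_{s'})^2$ are at most $\sum_{s<t}a_s^2$. Hence

$$\Big|\sum_{s<t}a_sh_s\Big|\le C_j\Big(\pi(j)|z_t(j)|+3\sum_{s<t}a_s^2\Big).$$

Summing over $j$ and over the two beliefs completes the proof. ∎

***Proof of Lemma 5.*** Each expectation in the statement involves a belief at a single time. We may therefore replace $X_{j,t-s}$ by $X_{j,s+1}$ in (5), which preserves the law of each $\nu_t$. After this replacement, $\nu_t=y_t/\Phi_t$, where

$$y_t=\exp\Big\{-\eta\sum_{s<t}\sum_jp_s(j)X_{j,s+1}\Big\},\qquad\Phi_t=\langle\mathbf 1,y_t\rangle\ge y_t(1)=1.$$

Let $F_t=\mathbb E\log\Phi_t\ge0$. Lemma 1 gives $F_1\le\log\mathbb E\Phi_1\le\log m$.

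For $s\ge1$, the weight $p_s(j)$ is an average of entries of $W$, so $p_s(j)\le w$. Lemmas 1 and 2(b) then give, for $1\le r<t$,

$$\mathbb E[y_t|\mathcal F_r]\le y_r\exp\Big\{-c\eta\sum_{s=r}^{t-1}\sum_jp_s(j)d_j\Big\}\le y_re^{-\Delta_{r,t}}.$$

Two applications of Jensen's inequality yield

$$\mathbb E\langle\nu_t,\Delta_{r,t}\rangle\le\mathbb E\log\langle y_t,e^{\Delta_{r,t}}\rangle-F_t\le F_r-F_t.$$

The inequality $1-x\le-\log x$ yields

$$\mathbb E\langle\nu_r,1-e^{-\Delta_{r,t}}\rangle\le\mathbb E[1-\Phi_t/\Phi_r]\le F_r-F_t.$$

In particular, $F_t$ is nonincreasing. Both claims now follow from

$$\sum_{1\le r<t}\frac{F_r-F_t}{t^2}=\sum_{h\ge1}(F_h-F_{h+1})\,h\sum_{t>h}\frac1{t^2}\le F_1\le\log m.\qquad∎$$

***Proof of Lemma 7.*** Put $\lambda=1/(16b)$. Let $\sigma_r$ be independent uniform signs, and let $g$ be an independent standard Gaussian vector. Symmetrization, the Gaussian moment generating function and $\cosh x\le e^{x^2/2}$ give

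$$\mathbb Ee^{\lambda\|\sum\xi_r\|_2^2}\le\mathbb Ee^{4\lambda\|\sum\sigma_r\xi_r\|_2^2}=\mathbb Ee^{\sqrt{8\lambda}\sum\sigma_r\langle g,\xi_r\rangle}\le\mathbb Ee^{4\lambda\sum\langle g,\xi_r\rangle^2}.$$

Condition on the vectors $\xi_r$, and apply Jensen's inequality with weights $\|\xi_r\|_2^2/V$. This bounds the last expression by $\mathbb E(1-8\lambda V)^{-1/2}$. Since $8\lambda V\le1/2$, it is at most $1+8\lambda\,\mathbb EV\le e^{8\lambda\mathbb EV}$. ∎
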